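\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Global rigidity with arbitrary linear constraints]{Global rigidity of 2-dimensional frameworks with arbitrary linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linearly constrained framework is a bar-joint framework in which some of the points are confined to given affine subspaces. Guler, Jackson and Nixon characterised the global rigidity of such frameworks in $\R^2$ when the points and the subspaces are both generic. We remove the hypothesis on the subspaces. Each point may be free, pinned at any position, or confined to any line, and the lines may coincide or be parallel, perpendicular or concurrent. We show that a framework which is generic subject to these constraints is globally rigid if and only if it is redundantly rigid and `balanced', where balance now consists of two connectivity conditions and the absence of a certain type of symmetry. We also describe the underlying rigidity matroid by counts, so that global rigidity can be tested in deterministic polynomial time.
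\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bar-joint framework $(G,p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a point $p_v\in\R^d$ for each $v\in V$. It is globally rigid if its edge lengths determine it up to congruence. This property is NP-hard to decide \cite{Sax}, so one usually assumes that $p$ is generic. Building on work of Hendrickson \cite{Hen} and Connelly \cite{C05}, Jackson and Jord\'an \cite{JJ} proved that a generic framework in $\R^2$ with at least four vertices is globally rigid exactly when its graph is 3-connected and redundantly rigid.

A structure is often attached to its surroundings by confining some of its joints to affine subspaces. In the plane this can be recorded by a looped graph, in which a loop $l$ at $v$ confines $v$ to the line through $p_v$ with a given normal $q(l)$. Global rigidity then means that $p$ is the only solution to all of the constraints. Streinu and Theran \cite{ST} characterised generic rigidity in this model, and Guler, Jackson and Nixon \cite{GJN} proved the following.

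\begin{thm}\label{thm:GJN}
Let $G$ be a looped simple graph, realised in $\R^2$ so that the coordinates of $p$ and $q$ are algebraically independent over $\bQ$. Then $(G,p,q)$ is globally rigid if and only if every component of $G-X$ has a loop whenever $|X|=2$, and every component of $G$ is either a single vertex with two loops or stays rigid when any edge or loop is deleted.
\end{thm}

The hypothesis of Theorem \ref{thm:GJN} excludes many natural boundary conditions: two joints on one wall, horizontal and vertical sliders, or pins at the points of a grid. Infinitesimal rigidity in $\R^2$ has been characterised for pins in prescribed positions and for sliders with prescribed directions \cite{EJNSTW,KT,SSW}. For global rigidity, the closest result is that of Cruickshank, Mohammadi, Motwani, Nixon and Tanigawa \cite{CMMNT}. It holds in $\R^d$ and allows many vertices on one line. However, it requires every vertex to be confined to a line and, in the plane, that no two of the lines are parallel or perpendicular and no three are concurrent. Further results, mostly for generic constraints, can be found in \cite{CGJN,DGN,JNT}.

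We will allow arbitrary constraints. A \emph{constrained graph} in $\R^d$ is a pair $(G,A)$, where $G=(V,E)$ is a simple graph and $A$ assigns a nonempty affine subspace $A_v\subseteq\R^d$ to each vertex. A \emph{(linearly constrained) framework} is a triple $(G,A,p)$ with $p\in\cA:=\prod_v A_v$. Two configurations $p,p'\in\cA$ are \emph{equivalent} if $\|p_u-p_v\|=\|p'_u-p'_v\|$ for all $uv\in E$, and $(G,A,p)$ is \emph{globally rigid} if no other configuration in $\cA$ is equivalent to $p$. Let $\bK\subset\R$ be a countable field over which all the $A_v$ are defined. We say that $p$ is \emph{generic} if $\bK(p)$ has transcendence degree $\dim\cA$ over $\bK$. This holds for almost all $p\in\cA$ and places no restriction on $A$. We may, and will, take $\bK$ to be algebraically closed in $\R$.

When $d=2$ we call $v$ a \emph{pin}, a \emph{slider} or \emph{free} if $\dim A_v$ is $0$, $1$ or $2$, respectively. Pins at the same position can be identified without changing the problem, so we lose nothing when we assume that the pins are distinct.

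Two small examples show how special constraints change the answer. A free vertex joined to three pins is globally rigid if the pins are generic, but can be reflected if they are collinear. A $4$-cycle of sliders is rigid on generic lines, but is flexible if its vertices alternate between two perpendicular lines, as observed by Dixon \cite{Dix}.

Our main result, Theorem \ref{thm:main}, characterises generic global rigidity for every constrained graph in $\R^2$. It says that the only obstructions are a failure of redundant rigidity, a reflection at a separator with at most two vertices, and a \emph{fold}, in which vertices are reflected inside their own subspaces in a way that is compatible with every edge. The proof does not use Theorem \ref{thm:GJN} or a recursive construction.

We review infinitesimal rigidity in Section \ref{sec:inf}. In Section \ref{sec:stress} we show that a failure of global rigidity is witnessed by two generic configurations whose midpoint minimises a spring energy. Section \ref{sec:folds} relates these minimisers to folds, and Section \ref{sec:nec} derives our necessary conditions. In Section \ref{sec:circuits} we determine the stresses on the set of all constraints on which two generic configurations agree. We combine these results in Section \ref{sec:global} to characterise global rigidity, and describe the rigidity matroid in Section \ref{sec:ind}.

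\section{Infinitesimal rigidity}\label{sec:inf}

Let $T_v$ be the linear subspace parallel to $A_v$, let $\pi_v$ be the orthogonal projection onto $A_v$, and put $\cT=\bigoplus_v T_v$. For $X\subseteq V$ let
\[
n(X)=\sum_{v\in X}\dim A_v\qquad\text{and}\qquad T(X)=\bigcap_{v\in X}T_v .
\]
We use the same notation for subgraphs, and write $n=n(V)$. The set of neighbours of $X$ outside $X$ is $N(X)$, and the set of vertices incident to $F\subseteq E$ is $V_F$.

Define $f:\cA\to\R^E$ by $f_{uv}(p)=\frac12\|p_u-p_v\|^2$. Its differential $R(p):\cT\to\R^E$ is the \emph{rigidity matrix}. The elements of $\ker R(p)$ are \emph{(infinitesimal) motions}, and the framework is \emph{infinitesimally rigid} if it has no nonzero motion. An \emph{(equilibrium) stress} is a vector $\omega\in\R^E$ with $R(p)^T\omega=0$. Equivalently, the \emph{reaction} $\sum_{u}\omega_{uv}(p_v-p_u)$ at each vertex $v$ is orthogonal to $T_v$.

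For generic $p$, the row matroid of $R(p)$ does not depend on $p$. We call it the \emph{rigidity matroid} of $(G,A)$. We will often use the Jacobian criterion: if $g$ is a rational map over $\bK$ and $p$ is generic, then the transcendence degree of $\bK(g(p))$ over $\bK$ is the rank of $dg$ at $p$. In particular, every configuration equivalent to a generic infinitesimally rigid one is generic.

Now let $d=2$ and let $p$ be generic. We say that $(G,A)$ is \emph{redundantly rigid} if $(G,A,p)$ is infinitesimally rigid and stays so after either of the following changes:
\begin{itemize}
\item deleting one edge;
\item dropping the condition $\dot p_v\in T_v$ at one slider $v$ which has a neighbour $u$ with $A_u\not\subseteq A_v$.
\end{itemize}
Equivalently, $(G,A,p)$ is infinitesimally rigid, each edge is in the support of a stress, and each such slider has a nonzero reaction in some stress. The other sliders must be exempted because their reactions always vanish.

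A set $F\subseteq E$ is a \emph{Dixon set} if $V_F$ contains no pins, each slider in $V_F$ is confined to one of two fixed perpendicular lines, and no two sliders on the same line are joined by a path in $F$ whose internal vertices, if any, are all free. Taking the two lines as axes, the \emph{Dixon motion} gives velocity $(1/x,0)$ to a slider at $(x,0)$ and velocity $(0,-1/y)$ to a slider at $(0,y)$.

\begin{thm}\label{thm:ind}
Let $(G,A)$ be a constrained graph in $\R^2$ with distinct pins. Then $E$ is independent in the rigidity matroid if and only if every nonempty $F\subseteq E$ satisfies:\\
(a) $|F|\leq n(V_F)$ and $|F|\leq 2|V_F|-3$;\\
(b) $|F|\leq n(V_F)-1$ if $T(V_F)\neq0$ or $F$ is a Dixon set.
\end{thm}

Apart from the condition on Dixon sets, these are the counts obtained by Katoh and Tanigawa \cite{KT} for prescribed directions. We prove Theorem \ref{thm:ind} in Section \ref{sec:ind}. It is not needed before then.

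\section{Equilibrium stresses}\label{sec:stress}

In this section $d$ is arbitrary. For $\omega\in\R^E$, the \emph{energy} $\omega\cdot f$ has gradient $R(p)^T\omega$ at $p$. Its Hessian is the \emph{stress matrix} $\Omega(\omega):\cT\to\cT$, given by $z\cdot\Omega(\omega)z=\sum_{uv\in E}\omega_{uv}\|z_u-z_v\|^2$. Thus
\begin{equation}\label{eq:grad}
R(p+z)^T\omega=R(p)^T\omega+\Omega(\omega)z .
\end{equation}
We say that $(G,A)$ is \emph{grounded} if $T(K)=0$ for each component $K$ of $G$. This is clearly necessary for global rigidity. It implies that $\Omega(\omega)$ is positive definite for all positive $\omega$, and hence that $f$ is proper.

Let $Z(p)$ be the intersection of the kernels of $\Omega(\omega)$ over all stresses $\omega$ of $(G,A,p)$. Our first lemma adapts arguments of Connelly \cite{C05} and of Gortler, Healy and Thurston \cite{GHT}.

\begin{lem}\label{lem:GHT}
A generic framework $(G,A,p)$ is globally rigid if and only if $Z(p)=0$.
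\end{lem}

\begin{proof}
Let $p'$ be equivalent to $p$. Each circuit of the rigidity matroid gives an irreducible polynomial $P$ over $\bK$ with $P\circ f=0$, and the vectors $\nabla P(f(p))$ span the stresses of $p$. By the chain rule they are also stresses of $p'$. Hence $p'-p\in Z(p)$ by (\ref{eq:grad}). This proves sufficiency.

Now suppose that $(G,A,p)$ is globally rigid and that $k=\dim Z(p)\geq1$. The framework is grounded, and it is infinitesimally rigid by the constant rank theorem. For $r$ near $p$, the stress space of $r$ and the space $Z(r)$ have constant dimension and vary smoothly. Let $\omega(r)$ be a smooth family of stresses and let $\dot\omega$ be its derivative at $p$ in a direction $\xi\in\cT$. Differentiating $R(r)^T\omega(r)=0$ gives
\[
R(p)^T\dot\omega=-\Omega(\omega(p))\xi .
\]
The vectors on the right span $Z(p)^\perp$. Hence the vectors $\dot\omega$ and the stresses of $p$ together span a space $S$ of dimension $(n-k)+(|E|-n)=|E|-k$. Extend $z\in Z(p)$ to a smooth family $z(r)\in Z(r)$. Differentiating $z(r)\cdot\Omega(\omega(r))z(r)=0$ gives $z\cdot\Omega(\dot\omega)z=0$. It follows that $\eta\cdot f$ is constant on $p+Z(p)$ for all $\eta\in S$.

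Thus $f$ restricts to a proper map from $p+Z(p)$ to a $k$-dimensional affine space. This map is not surjective since $f\geq0$, so its degree mod 2 is zero. Every preimage of $f(p)$ is generic, and hence is a regular point. Therefore $f(p)$ has an even number of preimages, a contradiction.
\end{proof}

The dimension of $Z(p)$ is the same for all generic $p$. We may therefore say that $(G,A)$ is \emph{globally rigid} when one, and hence each, of its generic frameworks is.

If $(G,A)$ is grounded and $\omega$ is positive, then $\omega\cdot f$ has a unique minimiser $m(\omega)\in\cA$, which is a rational function of $\omega$ over $\bK$. These are the rubber band configurations of Tutte \cite{Tut} and of Linial, Lov\'asz and Wigderson \cite{LLW}. We call $\omega$ \emph{generic} if its entries are algebraically independent over $\bK$. The next proof uses the averaging technique, see \cite{CW}. A related link between global rigidity and positive semidefinite stresses of bar-joint frameworks is due to Connelly, Gortler and Theran \cite{CGT}.

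\begin{lem}\label{lem:mid}
Suppose $(G,A)$ is grounded.\\
(a) If $(G,A)$ is globally rigid, then $m(\omega)$ is generic for all generic positive $\omega$, and the image of $m$ has nonempty interior in $\cA$.\\
(b) Otherwise there are distinct equivalent generic configurations $p,p'$ such that $\frac12(p+p')=m(\omega)$ for some generic positive $\omega$.
\end{lem}

\begin{proof}
Differentiating $R(m(\omega))^T\omega=0$ gives $dm=-\Omega(\omega)^{-1}R(m(\omega))^T$. Fix a generic positive $\omega_0$ and put $R=R(m(\omega_0))$.

If $R$ has rank $n$, then so does $dm$, and the conclusion of (a) holds. Moreover $\omega_0$ is a stress of the generic configuration $m(\omega_0)$ and $\Omega(\omega_0)$ is nonsingular, so $(G,A)$ is globally rigid by Lemma \ref{lem:GHT}.

Suppose that $R$ has rank less than $n$. The pairs $(\omega,z)$ with $\omega$ near $\omega_0$ and $z\in\ker R(m(\omega))$ form a vector bundle of positive rank. At $(\omega_0,0)$, the differential of each of the two maps $(\omega,z)\mapsto m(\omega)\pm z$ has image $\Omega(\omega_0)^{-1}(\ker R)^\perp+\ker R$. This is $\cT$, because $\Omega(\omega_0)$ is positive definite. So both maps are submersions near $(\omega_0,0)$. For almost all nearby $(\omega,z)$ we therefore have $z\neq0$, and $\omega$, $m(\omega)+z$ and $m(\omega)-z$ are each generic. Since $f(m+z)-f(m-z)=2R(m)z=0$, the conclusion of (b) holds, and $(G,A)$ is not globally rigid.
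\end{proof}

\section{Folds and balanced graphs}\label{sec:folds}

From now on $d=2$. A \emph{closed family} for $(G,A)$ is a family $W$ of nonempty affine subspaces $W_v\subseteq A_v$ such that $\pi_v(W_u)\subseteq W_v$ whenever $u$ and $v$ are adjacent. A \emph{fold} is a closed family other than $A$. We say that $(G,A)$ is \emph{balanced} if:
\begin{itemize}
\item[(B1)] when $|X|\leq2$, every component of $G-X$ contains a pin or a slider;
\item[(B2)] when $|X|\leq1$, every component $K$ of $G-X$ has $T(K)=0$, that is, it contains a pin or two sliders with nonparallel lines;
\item[(B3)] there is no fold.
\end{itemize}

Let $W$ be closed and write $r\in\cA$ as $r'+r''$, where $r'_v$ is the projection of $r_v$ onto $W_v$. For each edge $uv$ we have $r''_v\cdot(r'_u-r'_v)=r''_v\cdot(\pi_v(r'_u)-r'_v)=0$, and similarly for $r''_u$. Hence
\[
\|r_u-r_v\|^2=\|r'_u-r'_v\|^2+\|r''_u-r''_v\|^2 .
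\]
So reflecting each $r_v$ in $W_v$ gives an equivalent configuration. This need not be induced by a single isometry. For example, take a path $uvw$ of sliders on the lines $y=x$, $y=0$ and $y=1$, with $W_u=W_v=\{(0,0)\}$ and $W_w=\{(0,1)\}$.

We will use two facts about minimisers. The first follows from the displayed equation. For the second, note that $\ker\Omega(\omega)$ consists of the translations by $T(V)$, and that the coordinates in a direction $t\in T(V)$ can be minimised separately.
\begin{itemize}
\item[(F1)] If $W$ is closed and $\omega\geq0$, then $\prod_vW_v$ contains a minimiser of $\omega\cdot f$.
\item[(F2)] If $G$ is connected and $\omega$ is positive, then any two minimisers differ by a translation in $T(V)$. For each minimiser $m$ and each $t\in T(V)$, the number $t\cdot m_v$ does not depend on $v$.
\end{itemize}
When no weights are specified, a \emph{minimiser} of a subgraph will mean a minimiser for unit weights.

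Let $w$ be a vertex and let $\mu$ be a line whose normal direction lies in $T_w$. Choose Cartesian coordinates in which $\mu$ is the vertical line $x=0$. The \emph{region} of $(w,\mu)$ is the vertex set $Y$ of the component containing $w$ of the subgraph induced by the free vertices and the horizontal sliders. Each vertex of $N(Y)$ is a pin, a vertical slider or an oblique slider. Let $O$ be the set of edges $e=z_eu_e$ with $z_e\in Y$ and $u_e$ oblique, and let $c_e$ be the point $A_{u_e}\cap\mu$.
\begin{itemize}
\item[(F3)] If $W$ is closed and $W_w\subseteq\mu$, then $W_v\subseteq\mu$ for all $v\in Y\cup N(Y)$. For $e\in O$ we have $W_{u_e}=W_{z_e}=\{c_e\}$, and $W_v=\{c_e\}$ along any path in $Y$ from $z_e$, up to and including its first slider.
\end{itemize}
Indeed, $\pi_z$ preserves $x$ for $z\in Y$; the only point of $\mu$ which $\pi_{u_e}$ maps to $c_e$ is $c_e$; and $W_v\subseteq W_z$ whenever $v$ is adjacent to a free vertex $z$.

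\begin{lem}\label{lem:pin}
Let $(G,A)$ be balanced with distinct pins, let $p$ be generic, and let $A'$ be obtained from $A$ by replacing $A_v$ with $\{p_v\}$ for one vertex $v$. Then $(G,A')$ is balanced.
\end{lem}

\begin{proof}
Conditions (B1) and (B2) are clear. Let $W$ be closed for $(G,A')$. We show that $W_w$ is defined over $\bK$ for all $w\neq v$. We may assume that $W_w\neq A_w$.

Suppose $w$ is a slider. Let $\mu$ be the normal to $A_w$ at the point $W_w$, and let $Y$ be the region of $(w,\mu)$ in $(G,A')$. By (B2) for $A$ there is a vertex $s\neq v$ in $N(Y)$. By (F3), either $A_s\subseteq\mu$, or $s$ is oblique and $\mu$ passes through $A_s\cap A_h$ for some slider $h\in Y$. In both cases $\mu$, and hence $W_w$, is defined over $\bK$.

Suppose $w$ is free, and let $Z$ be its component in the subgraph induced by the free vertices of $(G,A')$. Then $W$ is constant on $Z$. If $N(Z)$ contains a slider $h$, then either $W_w=W_h$, or $W_h$ is a point and $W_w$ is the normal to $A_h$ at that point. Otherwise $N(Z)$ contains two pins other than $v$, by (B1), and $W_w$ is the line through them. So $W_w$ is again defined over $\bK$.

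Since $p_v$ is generic in $A_v$, the condition $\pi_w(p_v)\in W_w$ now implies that $\pi_w(A_v)\subseteq W_w$. Hence replacing $W_v$ with $A_v$ gives a closed family for $(G,A)$. By (B3) this family is $A$, so $W=A'$.
\end{proof}

We say that $w$ is \emph{trapped} on a line $\mu$ if the normal direction of $\mu$ lies in $T_w$ and, for every positive $\omega$, some minimiser $m$ of $\omega\cdot f$ has $m_w\in\mu$. The second condition says that restricting $w$ to $\mu$ does not increase the minimum energy. By letting weights tend to zero, we see that $w$ is then trapped on $\mu$ in every subgraph containing $w$.

By (F1), every fold traps some vertex. The following converse is the first main step in our proof. Its hypothesis on free vertices cannot be dropped: the free centre of a star whose three leaves slide on two parallel lines and an oblique transversal is trapped on the transversal, but there is no fold.

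\begin{lem}\label{lem:trap}
Suppose $w$ is trapped on $\mu$ in $(G,A)$. If $w$ is free, suppose also that (B2) holds when $A_w$ is replaced with $\mu$. Then there is a closed family $W$ with $W_w\subseteq\mu$.
\end{lem}

\begin{proof}
We use induction on $n$; pins are allowed to coincide. Let $Y$ be the region of $(w,\mu)$, define $O$ as above, and put $G_0=G-O$.

Let $s\in N(Y)$ be a pin or a vertical slider. In every minimiser of a path from $w$ to $s$ through $Y$, all vertices have the same $x$-coordinate. Hence $A_s\subseteq\mu$. If $O=\emptyset$ we can therefore take $W_z=A_z\cap\mu$ for $z\in Y$ and $W_v=A_v$ otherwise. So assume that $O\neq\emptyset$.

\begin{claim}\label{clm:one}
For each $e\in O$, the graph $G_0+e$ has a closed family $W^e$ with $W^e_w\subseteq\mu$.
\end{claim}

\begin{proof}[Proof of Claim]
Take any positive weights on $G_0+e$ and a minimiser $m$ with $m_w\in\mu$. At each vertex of $Y$, the $x$-coordinate of $m$ is a weighted average of those of its neighbours. It vanishes at $w$, and at every neighbour of $Y$ in $G_0+e$ except possibly $u_e$. By the strong maximum principle it vanishes on $Y\cup\{u_e\}$.

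Let $A'_z=A_z\cap\mu$ for $z\in Y$ and $A'_v=A_v$ otherwise. Then $m$ is also a minimiser for $(G_0+e,A')$, and $m_{u_e}=c_e$. So the slider $u_e$ is trapped in $(G_0+e,A')$ on its normal at $c_e$. By induction $(G_0+e,A')$ has a closed family $W^e$ with $W^e_{u_e}=\{c_e\}$. For $z\in Y$, every neighbour $v$ of $z$ in $G_0+e$ has $W^e_v\subseteq\mu$, and the projections onto $A_z$ and $A'_z$ agree on $\mu$. Hence $W^e$ is closed for $(G_0+e,A)$.
\end{proof}

By (F3), $W^e$ equals $\{c_e\}$ at both ends of $e$. Call a component $K$ of $G_0$ \emph{good} if $c_e-c_{e'}$ is orthogonal to $T(K)$ for all $e,e'\in O$ which have an end in $K$. Each such $W^e$ contains a minimiser of $K$, by (F1). If $K$ is good then these minimisers coincide, by (F2), so the intersection of the families $W^e$ is a closed family on $K$. If all components are good, we use these intersections, and use $A$ on the components which meet no edge of $O$. Both ends of each $e\in O$ receive $\{c_e\}$, so we obtain the required closed family for $G$.

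It remains to show that every component is good. Let $K_Y$ be the component of $G_0$ containing $Y$. For $e,e'\in O$ we write $e=zu$ and $e'=z'u'$ with $z,z'\in Y$.

\smallskip\noindent\textbf{Case 1:} $K_Y$ is good but another component $K$ is not.

Choose $e,e'\in O$ with $u,u'$ in $K$, and $t\in T(K)$, such that $t\cdot c_e\neq t\cdot c_{e'}$. Take a path in $Y$ from $z$ to $z'$. As $K_Y$ is good, $W^e_v\cap W^{e'}_v\neq\emptyset$ for all $v\in Y$. So (F3) shows that the path contains a slider, that its first slider $h$ and last slider $h'$ are distinct, and that $c_{e'}\in A_{h'}$. Let $P$ and $P'$ be its disjoint segments from $z$ to $h$ and from $z'$ to $h'$. By considering a shortest path in $Y$ from $w$ to $P\cup P'$, and using symmetry, we may assume that there is a path in $Y$ from $w$ to $z$ which avoids $P'$. Extend it to a path $H$ by appending $e$, a path in $K$ from $u$ to $u'$, the edge $e'$, and $P'$.

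In the graph $H$, the only edge leaving the region of $(w,\mu)$ is $e$. Claim \ref{clm:one}, applied to $H$, gives a closed family $W$ for $H$ with $W_u=\{c_e\}$. The projections $\pi_v$ with $v$ in $K$ preserve the $t$-coordinate, so every $c\in W_{u'}$ has $t\cdot c=t\cdot c_e$. On the other hand, the unique minimiser of $P'+e'$ places all of its vertices at $c_{e'}$. Hence $c_{e'}\in W_{u'}$ by (F1), a contradiction.

\smallskip\noindent\textbf{Case 2:} $K_Y$ is not good.

Then the points $c_e$ are not all equal and $T(K_Y)$ contains a vector which is not horizontal. Hence all vertices of $Y$, including $w$, are free, and $K_Y$ consists of free vertices and vertical sliders.

For distinct $e,e'\in O$, consider a graph $\Theta$ consisting of $e$, $e'$ and a spanning tree of $G[Y]$. If $A_u$ and $A_{u'}$ are not parallel, then the unique minimiser of $\Theta$ places all vertices at $A_u\cap A_{u'}$. This point lies on $\mu$, so $c_e=c_{e'}$. Since the points $c_e$ are not all equal, all the lines $A_{u_e}$ must have the same direction $t$. When $A_u\neq A_{u'}$, the minimisers of $\Theta$ are as follows. The path from $u$ to $u'$ is equally spaced along an arbitrary common normal of $A_u$ and $A_{u'}$, and every other vertex coincides with the nearest vertex, in $\Theta$, of this path. Note that the common normal is not vertical.

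We next show that $t\in T(K)$ for each component $K$ of $G_0$ which contains some $u=u_e$. Suppose not. Choose $e'$ with $A_{u'}\neq A_u$, and a shortest path $\Pi$ in $G_0$ from $\{u,u'\}$ to a vertex $s$ with $t\notin T_s$. By symmetry we may assume that $\Pi$ starts at $u$, so it meets $\Theta$ only in $u$. The path $\Pi$ has a unique minimiser, which places $u$ at $c_e$ by (F1) applied to $W^e$. It extends to a minimiser of $\Theta$, and this gives the unique minimiser of $\Pi\cup\Theta$. Here $w$ lies on the normal to $A_u$ at $c_e$, but not at $c_e$. So $w$ is not on $\mu$, a contradiction.

Let $S$ be the set of vertices of $Y$ which are adjacent to a vertical slider. If $S=\emptyset$, then $K_Y=Y$, and $t\in T(K)$ for the component $K$ of $G-w$ containing some $u_e$. This contradicts our hypothesis, so $S\neq\emptyset$. If one vertex $b\in Y$ met every path in $Y$ from $S$ to $\{z_e:e\in O\}$, then a component of $G-b$ containing a vertical slider of $K_Y$ would lie inside $K_Y$. This would also contradict our hypothesis, since $\mu$ is vertical.

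Add to $G[Y]$ one sink for each distinct line $A_{u_e}$, joined to the corresponding vertices $z_e$. There are at least two sinks and $G[Y]$ is connected, so no single vertex or sink separates $S$ from the sinks. By Menger's theorem there are $e,e'\in O$ with $A_u\neq A_{u'}$, and disjoint paths in $Y$ from vertices $s_1,s_2\in S$ to $z,z'$, respectively. Choose $\Theta$ to contain both paths. In a minimiser of $\Theta$, the vertices $s_1$ and $s_2$ have different $x$-coordinates. So one of them, say $s_1$, differs from $w$ in its $x$-coordinate, by an amount which is the same in all minimisers. Add to $\Theta$ an edge from $s_1$ to a vertical slider, whose line is necessarily $\mu$. The unique minimiser of the resulting tree is the minimiser of $\Theta$ in which $s_1$ is on $\mu$, with the new edge of length zero. Again $w$ is not on $\mu$, a contradiction.
\end{proof}

\section{Necessary conditions for global rigidity}\label{sec:nec}

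\begin{thm}\label{thm:nec}
If $(G,A)$ is globally rigid in $\R^2$, then it is balanced and redundantly rigid.
\end{thm}

\begin{proof}
Let $p$ be generic and let $K$ be a component of $G-X$. If $K$ violates (B1), reflect it in a line containing $p(X)$. If it violates (B2), reflect it in a line which contains $p(X)$ and is perpendicular to a nonzero vector of $T(K)$. Since $p$ is generic, the line can be chosen to miss a point of $p(K)$. In both cases we obtain a second equivalent configuration. Hence (B1) and (B2) hold. By (F1) and Lemma \ref{lem:mid}(a), every closed family is equal to $A$, so (B3) holds.

The framework $(G,A,p)$ is infinitesimally rigid. A generic positive $\omega$ is a nowhere zero stress of the generic configuration $m(\omega)$, so every edge lies in a circuit.

Finally, let $v$ be a slider with a neighbour $u$, and suppose that the reaction at $v$ vanishes in every stress of a generic configuration. Let $A^+$ be obtained from $A$ by making $v$ free. Then $(G,A^+)$ is grounded by (B2). For generic positive $\omega$, and so by continuity for all positive $\omega$, the configuration $m(\omega)$ is also the unique minimiser for $(G,A^+)$. Thus $v$ is trapped on $A_v$ in $(G,A^+)$. Lemma \ref{lem:trap} gives a closed family $W$ for $(G,A^+)$ with $W_v\subseteq A_v$. By (F1) and Lemma \ref{lem:mid}(a), the product of this family contains $\cA$. Hence $A_u\subseteq W_u\subseteq W_v\subseteq A_v$, as required.
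\end{proof}

\section{Circuits of preserved constraints}\label{sec:circuits}

Let $U$ be the set of vertices which are not pins. Throughout this section $p,p'\in\cA$ are generic configurations, and a function is \emph{preserved} if it takes the same value at both. We assume that, for all $v\in U$:
\begin{itemize}
\item[(P1)] $p'_v\neq p_v$;
\item[(P2)] if $\varphi$ is an affine function on $\R^2$ defined over $\bK$ and $\varphi(p'_v)^2=\varphi(p_v)^2$, then $\varphi(p'_v)=\varphi(p_v)$.
\end{itemize}
All Cartesian coordinate systems will be defined over $\bK$.

An \emph{anchor} is a point $\alpha$ of the projective plane over $\bK$, and we put $p_\alpha=p'_\alpha=\alpha$. If $a$ is a vertex of $U$ or a finite anchor, let $g_a(r)=\|r-p_a\|^2$ for $r\in\R^2$. If $a$ is an anchor at infinity, let $g_a(r)$ be the coordinate of $r$ in the direction of $a$. Define $g'_a$ in the same way from $p'$.

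Let $\Gamma$ be the graph on $U$ and the anchors in which $v\in U$ is adjacent to $a\neq v$ when $g_a(p_v)=g'_a(p'_v)$. Anchors are not adjacent to each other, and isolated anchors are discarded. For a line $\ell$, let $\nu(\ell)$ be the anchor at infinity in the direction normal to $\ell$. Each slider $v$ is adjacent to $\nu(A_v)$, and we call this edge the \emph{loop} of $v$.

The rigidity matrix of $\Gamma$ has two columns for each vertex of $U$. The row of an edge $va$ is the gradient of $g_a(p_v)$ as a function of the positions of the vertices of $U$. This defines motions and stresses for all subgraphs of $\Gamma$. Forgetting the coefficients of the loops identifies the stresses of $\Gamma$ with the linear dependencies among the differentials on $\cA$ of its other edges. A \emph{circuit} of $\Gamma$ is a minimal dependent set of these other edges. Collinearity will refer to $p$, or equivalently to $p'$. A \emph{triangle} is a noncollinear clique of size three.

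\begin{lem}\label{lem:basic}
(a) Each vertex of $U$ is adjacent to at most one anchor.\\
(b) If distinct vertices $a,b,c$ of $\Gamma$ lie on a line $\ell$ and $a,b\in U$, then $A_a=A_b=\ell$.\\
(c) If $a,b$ are adjacent sliders on the same line $\ell$, then each common neighbour $v\in U$ is adjacent to $\nu(\ell)$.
\end{lem}

\begin{proof}
(a) Suppose $v$ is adjacent to two anchors. If both are at infinity then $p'_v=p_v$. Otherwise take the line through them as the $x$-axis. Then $x_v$ and $y_v^2$ are preserved, so $p'_v=p_v$ by (P2). This contradicts (P1).

(b) The point $p_a$ is generic in $A_a$ over $\bK(p_b,p_c)$, so $A_a\subseteq\ell$. The same holds for $b$.

(c) The squared distance from $v$ to $\ell$ is preserved, so we can apply (P2).
\end{proof}

In particular $\Gamma$ is finite. Since $\nu(\ell)$ is not on $\ell$, parts (a) and (b) also show that if $u\in U$ is adjacent to an anchor $\alpha$, then the line through $p_u$ and $\alpha$ contains no other vertex of $U$.

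A motion is \emph{trivial} if it is induced by an infinitesimal isometry of $\R^2$. An edge from $u$ to an anchor $\alpha$ imposes a linear condition $\lambda_{u\alpha}$ on the 3-dimensional space of infinitesimal isometries. This is the Pl\"ucker vector of the line through $p_u$ and $\alpha$. For fixed $\alpha$ these conditions lie in a 2-dimensional space $L_\alpha$, and by the previous paragraph any two of them span $L_\alpha$.

Consider the equivalence relation on the edges of triangles which is generated by lying in a common triangle. We call the subgraphs formed by its classes the \emph{bodies} of $\Gamma$, and write $U_B$ for the set of vertices of $U$ in a subgraph $B$. Each noncollinear clique lies in one body.

The vertices of a body, or of a noncollinear clique, have a \emph{building order}: it starts with two adjacent vertices of $U$, and each later vertex forms a triangle of the subgraph with two earlier ones. An anchor has two neighbours as soon as it appears. By induction along this order, every motion of the subgraph on an initial segment is trivial, and is annihilated by $L_\alpha$ for each anchor $\alpha$ in the segment.

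The next lemma is modelled on the degree three lemma of Jackson, Jord\'an and Szabadka \cite{JJS}; see also \cite{Tan}.

\begin{lem}\label{lem:node}
Let $a,b,c$ be distinct neighbours of $v\in U$. If $v$ is a slider, assume that $c=\nu(A_v)$ and that $a,b,c$ are not collinear. Suppose that some stress of $\Gamma$ is nonzero on one of $va,vb,vc$ and zero on all other edges at $v$. Then there is a clique $Q$, consisting of $v,a,b,c$ and possibly one further anchor, such that $Q-v$ is not collinear.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(a) we may assume that $a,b\in U$. Let $k=\dim A_v$. Define $g:A_v\to\R^{k+1}$ to be $(g_a,g_b,g_c)$ if $v$ is free and $(g_a,g_b)$ if $v$ is a slider, and define $g'$ similarly. The complex Zariski closure of the image of each map is an irreducible hypersurface.

Let $\bF$ be the algebraic closure of the field generated over $\bK$ by the values of the edges of $\Gamma-v$. These values are the same for $p$ and $p'$. By the Jacobian criterion and the given stress, the point $g(p_v)=g'(p'_v)$ is a zero of a nonzero irreducible polynomial $P$ over $\bF$. Both $p_v$ and $p'_v$ are generic in $A_v$ over the field generated by $\bF$ and the other points of their respective configurations. So $P$ vanishes on both images. As $P$ is absolutely irreducible, the two hypersurfaces are equal.

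Suppose first that $a,b,c$ are not collinear. If $v$ is a slider, then $g_b-g_a$ is an affine coordinate on $A_v$. If $v$ is free, then $g_b-g_a$ and either $g_c-g_a$ or $g_c$, according as $c$ is finite or not, are affine coordinates on $A_v$. The same holds for $g'$, and both hypersurfaces are graphs over these coordinates. Hence $g=g'\circ\gamma$ for an affine bijection $\gamma$ of $A_v$. Comparing quadratic terms shows that $\gamma$ is an isometry.

If $v$ is free, then $\gamma$ maps $p_s$ to $p'_s$ for each finite $s\in\{a,b,c\}$, and $g_c\circ\gamma=g_c$ if $c$ is at infinity. So $a,b,c$ are pairwise adjacent. If $v$ slides on the $x$-axis, then comparing the minima of $g_a,g_b$ with those of $g'_a,g'_b$ shows that $y_a^2$, $y_b^2$ and $(x_a-x_b)^2$ are preserved. By (P2), $y_a$ and $y_b$ are preserved, and again $a,b,c$ are pairwise adjacent. In both cases we take $Q=\{v,a,b,c\}$.

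Now suppose that $a,b,c$ lie on a line $\ell$, which we take as the $x$-axis. Then $v$ is free and $A_a=A_b=\ell$. If $c$ is at infinity, then the hypersurface is the plane
\[
g_b-g_a+2(x_b-x_a)g_c=x_b^2-x_a^2 .
\]
This plane determines $x_a$, contrary to (P1). So $c$ is finite, and the hypersurface is the plane
\[
g_b-g_a-\rho(g_c-g_a)=\rho(\rho-1)t^2,\qquad t=x_c-x_a,\quad \rho=(x_b-x_a)/t\notin\{0,1\}.
\]
Hence $\rho$ and $t^2$ are preserved, so $a,b,c$ are pairwise adjacent. By Lemma \ref{lem:basic}, $c$ is a slider on $\ell$ and we can take $Q=\{v,a,b,c,\nu(\ell)\}$.
\end{proof}

\begin{lem}\label{lem:body}
Let $B$ be a body and let $k_\alpha$ be the number of vertices of $U_B$ adjacent in $\Gamma$ to the anchor $\alpha$. Then the conditions $\lambda_{u\alpha}$, for $u\in U_B$ and $u\alpha\in E(\Gamma)$, span a space of dimension $\sum_\alpha\min\{2,k_\alpha\}$. In particular this sum is at most three, and $B$ contains at most one anchor.
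\end{lem}

\begin{proof}
We prove the corresponding statement for each initial segment $Z$ of a building order. It holds for the first two vertices, since their edges to anchors lie on different lines. Let the next vertex $v$ form a triangle with $a,b\in Z$. There is nothing to prove unless $v\in U$ and $v$ is adjacent to an anchor $\alpha$ which has at most one neighbour in $Z$. Then $\alpha\notin Z$, so $a,b\in U$. We must show that $\lambda_{v\alpha}$ is not spanned by the conditions coming from $Z$.

Suppose that it is. Consider the subgraph formed by $B[Z]$, all edges from $Z\cap U$ to anchors, and $va,vb$. Each of its motions is trivial, and therefore satisfies the edge $v\alpha$. So there is a stress which is nonzero on $v\alpha$ and uses only $va,vb,v\alpha$ at $v$. If $a,b,\alpha$ lay on a line $\ell$, then $v$ would be adjacent to the second anchor $\nu(\ell)$, which is impossible by Lemma \ref{lem:basic}. Hence Lemma \ref{lem:node} applies, and shows that $a$ and $b$ are both adjacent to $\alpha$. This is a contradiction.
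\end{proof}

For two perpendicular lines $\ell,\ell'$, consider the bipartite graph formed by the edges of $\Gamma$ between the sliders on $\ell$ and the sliders on $\ell'$. Its cycles are \emph{Dixon cycles}, and its components which contain a cycle are \emph{blocks}. If $o=\ell\cap\ell'$, then each of its edges $uv$ satisfies
\begin{equation}\label{eq:pyth}
\|p_u-p_v\|^2=\|p_u-o\|^2+\|p_v-o\|^2 .
\end{equation}
So the differentials on $\cA$ of the edges of a block $D$ form its incidence matrix, with rescaled columns. It follows that Dixon cycles are circuits. Moreover $D$, together with the loops of its vertices, has a stress space of dimension $|E(D)|-|U_D|+1$, and its motions are the multiples of the Dixon motion.

Our second main step is the following.

\begin{thm}\label{thm:gen}
Every stress of $\Gamma$ is a sum of stresses, each of which is supported either on one body or on one block and the loops of its vertices.
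\end{thm}

\begin{proof}
We use induction on the number of vertices of $U$ which meet the support. It suffices to consider the stress $\omega$ of a circuit $C$ which is not a Dixon cycle. Let $C$ have $n_1$ sliders, $n_2$ free vertices and $n_0$ edges to anchors. By Lemma \ref{lem:basic}(a), all of these $n_0$ edges are incident to free vertices. Since $p$ is generic, each free vertex has degree at least three in $C$ and each slider has degree at least two.

A slider of degree two in $C$ is \emph{passive} if its neighbours are sliders on a common line perpendicular to its own. A \emph{node} is a free vertex of degree three, or a slider of degree two which is not passive.

\begin{claim}
$C$ has a node.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. Since $|C|\leq2n_2+n_1+1$ and all free vertices have degree at least four, summing degrees gives
\begin{equation}\label{eq:deg}
n_0+\sum_{v\text{ a slider}}(\deg_C v-2)\leq2 .
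\end{equation}

Suppose $n_2>0$. Let $i$ and $j$ be the numbers of edges of $C$ with two free ends and with one free end, so that $2i+j\geq4n_2$. Each edge of the second type ends at an anchor or at a slider of degree at least three. By (\ref{eq:deg}) there are at most two such ends, so $n_2\geq2$. Also $j\leq6$, with equality only if these ends are two sliders. A subset of $C$ which avoids the anchors and lies on $k\geq2$ vertices has rank at most $2k-3$. So it has at most $2k-2$ edges, and at most $2k-3$ if it is a proper subset. This gives first $j\geq4$, and then $j\geq6$. Thus $j=6$, and $C$ has $i+j\geq2n_2+3$ edges on $n_2+2$ vertices of $U$, a contradiction.

Hence $n_2=n_0=0$. Then $C$ is a connected graph with minimum degree at least two and at most $n_1+1$ edges, and all of its vertices of degree two are passive. A path or cycle whose internal vertices are all passive, and which has at least one internal vertex, alternates between two perpendicular lines. Since $C$ contains no Dixon cycle, each of its cycles contains two vertices of degree at least three. So $C$ consists of three internally disjoint paths between two vertices $a,b$. Two of these paths have internal vertices. They use different pairs of lines, and both pairs contain $A_a$ and $A_b$. Hence $A_a=A_b$, and we take this line as the $x$-axis. Alternating sums of (\ref{eq:pyth}) along the two paths show that $(x_a-c)^2-(x_b-c)^2$ is preserved for two different values $c\in\bK$. So $x_a-x_b$ and $x_a+x_b$ are preserved, contrary to (P1).
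\end{proof}

Let $v$ be a node. Let $va,vb,vc$ be its edges in $C$ together with its loop, if it has one. By Lemma \ref{lem:basic}(b) we can apply Lemma \ref{lem:node} to obtain a clique $Q$. Every motion of $Q-v$ is trivial and extends uniquely to a motion satisfying $va,vb,vc$. So these three edges increase the rank by only two, and $Q$ has a stress $\omega'$ which is nonzero at $v$ and uses only $va,vb,vc$ there. The three edge vectors at $v$ have a unique dependency up to scaling. Subtracting a multiple of $\omega'$ from $\omega$ therefore leaves a stress whose support meets $U$ only in $U_C-v$. Since $Q$ lies in a body, the result follows by induction.
\end{proof}

\section{Global rigidity}\label{sec:global}

For a graph $K$, let $r_2(K)$ be its rank in the generic 2-dimensional bar-joint rigidity matroid.

\begin{thm}\label{thm:main}
Let $(G,A)$ be any constrained graph in $\R^2$ with distinct pins, and let $p\in\cA$ be generic. Then the following statements are equivalent:\\
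(a) $(G,A,p)$ is globally rigid;\\
(b) $(G,A)$ is balanced and redundantly rigid;\\
(c) $(G,A)$ is balanced, every edge lies in a circuit of its rigidity matroid, and $r_2(K)>n(K)$ for every component $K$ of $G$ which has no pins;\\
(d) $(G,A,p)$ has a stress $\omega$ for which $\Omega(\omega)$ is nonsingular.
\end{thm}

We need one more lemma. Its proof is a count in the style of Lov\'asz and Yemini \cite{LY} and \cite[Lemma 8.1]{GJN}, which we organise by discharging, as is done in \cite{DGN}.

\begin{lem}\label{lem:count}
Suppose $(G,A)$ has distinct pins, satisfies (c), and has $U\neq\emptyset$. Then no two equivalent generic configurations satisfy both (P1) and (P2).
\end{lem}

\begin{proof}
Suppose that $p,p'$ do, and define $\Gamma$ as in Section \ref{sec:circuits}. Regarding pins as anchors, every edge of $G$ which meets $U$ is an edge of $\Gamma$. It lies in a circuit, and so it lies in a body or a block by Theorem \ref{thm:gen}. By (B2), every vertex of $U$ is incident to such an edge.

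Let $\Gamma_0$ be the union of all bodies, blocks and loops. Put $\tau_B=1$ if the body $B$ contains an anchor and $\tau_B=3$ otherwise. Then $B$ has rank at least $2|U_B|-\tau_B$. By Lemma \ref{lem:body}, the edges of $B$ which lie in blocks, if there are any, form a star. Fix a centre for this star and call its other vertices the \emph{leaves} of $B$.

For $v\in U$, let $b_v$ and $d_v$ be the numbers of bodies and blocks containing $v$, and let $h_v$ be the number of bodies of which $v$ is a leaf. Let $\epsilon_v=1$ if $v$ is a slider whose loop lies in no body, and $\epsilon_v=0$ otherwise. The bodies are pairwise edge-disjoint, as are the blocks, and exactly $\sum_vh_v$ edges lie in both a body and a block. Bounding the dimension of the stress space of $\Gamma_0$ by Theorem \ref{thm:gen}, we obtain
\begin{equation}\label{eq:rank}
2|U|\ \geq\ \operatorname{rank}\Gamma_0\ \geq\ \sum_B(2|U_B|-\tau_B)+\sum_D(|U_D|-1)+\sum_{v\in U}(\epsilon_v-h_v).
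\end{equation}
Give each $v\in U$ the charge $2b_v+d_v+\epsilon_v-h_v-2$. Let the \emph{demand} of a body $B$ be $\tau_B$ and that of a block be 1. Then (\ref{eq:rank}) says that the total charge is at most the total demand.

For a slider $v$ put $s_v=b_v-h_v+d_v$. Since every leaf lies in a block, $s_v\geq1$. The charge of $v$ is $(b_v-1+\epsilon_v)+(s_v-1)$. So the following rules distribute all of the charge.
\begin{itemize}
\item[(R1)] A free vertex $v$ gives $2-2/b_v$ to each body containing it.
\item[(R2)] A slider gives 1 to each body which contains it but not its loop.
\item[(R3)] A slider $v$ gives $1-1/s_v$ to each block containing it, and to each body containing it of which it is not a leaf.
\end{itemize}
A \emph{contact} of a body $B$ is a vertex of $U_B$ which is incident to an edge of $\Gamma_0$, possibly its loop, that is not in $B$. We check that each demand is met.

\smallskip\noindent\emph{Bodies without an anchor.} Every vertex of such a body $B$ which is not a contact is free and has all its $G$-neighbours in $B$. As $|U_B|\geq3$, (B1) implies that $B$ has at least three contacts. So it receives at least 3 from (R1) and (R2).

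\smallskip\noindent\emph{Bodies with an anchor $\alpha$.} If such a body $B$ contains an edge of a block, then the loop of one end of this edge is not in $B$. So $B$ receives at least 1 from (R2). Suppose instead that $B$ has no block edges. A vertex of $U_B$ which is not a contact has all its $G$-neighbours in $B$, and is either free or a slider whose loop ends at $\alpha$. As $|U_B|\geq2$, there are at least two contacts, by (B1) if $\alpha$ is finite and by (B2) if it is at infinity. A contact $v$ gives at least 1 unless it is a slider whose loop is in $B$. In that case $v$ lies in a block or in another body, so $s_v\geq2$ and $v$ gives at least $\frac12$.

\smallskip\noindent\emph{Blocks.} Call a vertex $v$ of a block $D$ \emph{paying} if $s_v\geq2$. Such a vertex gives at least $\frac12$ to $D$. Suppose $v$ is not paying. Then $D$ is the only block containing $v$, and $v$ is a leaf of every body containing it. There is such a body. Otherwise all $G$-neighbours of $v$ would slide on one line $\ell$ perpendicular to $A_v$, and replacing $A_v$ with $A_v\cap\ell$ would give a fold. The centre of the star in this body is a paying neighbour of $v$ in $D$. Both sides of the bipartite graph $D$ have at least two vertices. If $D$ had at most one paying vertex, then each side would contain a nonpaying vertex, and so each side would contain a paying one, which is absurd. Hence $D$ receives at least 1.

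\smallskip
It follows that every body and block receives exactly its demand. Suppose there is a block $D$. If no edge of $D$ lies in a body, then all vertices of $D$ are paying and $D$ receives at least 2. If an edge of $D$ lies in a body $B$, then the demand of $B$ is met by (R1) and (R2), and the centre of its star gives at least $\frac12$ more by (R3). So there are no blocks.

Suppose a body $B$ contains an anchor. Each of its contacts must give exactly $\frac12$. So a contact $v$ is a slider whose loop is in $B$, and $v$ lies in a second body $B'$. Then $v$ gives 1 to $B'$ by (R2) and at least $\frac12$ by (R3), so $B'$ receives more than its demand. Hence no body contains an anchor.

Now no edge of $G$ joins $U$ to a pin, so $G[U]$ is a nonempty union of components without pins. Its edges are covered by the bodies, and $\epsilon_v=1$ for each slider $v$. By (\ref{eq:rank}),
\[
r_2(G[U])\leq\sum_B(2|U_B|-3)\leq2|U|-\sum_{v\in U}\epsilon_v=n(U).
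\]
This contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of a stress as in (d) does not depend on the choice of generic $p$. So (a) and (d) are equivalent by Lemmas \ref{lem:GHT} and \ref{lem:mid}(a). Theorem \ref{thm:nec} gives (a) $\Rightarrow$ (b).

To prove (b) $\Rightarrow$ (c), let $K$ be a component without pins. By (B2) it contains a slider $v$ with a neighbour $u$ such that $A_u\not\subseteq A_v$. So some stress on $K$ has a nonzero reaction, and is not a stress of the bar-joint framework $(K,p)$. Hence the bar-joint rigidity matrix of $(K,p)$ has larger rank than the constrained one. The latter has rank $n(K)$, so $r_2(K)>n(K)$.

We prove (c) $\Rightarrow$ (a) by induction on $n$. The case $n=0$ is trivial. Suppose that $n>0$, that (c) holds, and that $(G,A)$ is not globally rigid. By (B2) and Lemma \ref{lem:mid}(b), we may take $p$ to be one of two distinct equivalent generic configurations $p,p'$ whose midpoint is $m(\omega)$, with $\omega$ generic.

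Suppose (P2) fails for some $v$ and $\varphi$. Then $\varphi$ is not constant on $A_v$ and $\varphi(m_v(\omega))=0$. Since $\omega$ is generic and $\varphi$ is defined over $\bK$, this equation holds for all positive weights. So $v$ is trapped on a line, and Lemma \ref{lem:trap} gives a fold. This contradicts (B3), so (P2) holds.

By Lemma \ref{lem:count}, we must have $p'_v=p_v$ for some $v\in U$. Let $A'$ be obtained by pinning $v$ at $p_v$. Then $(G,A')$ has distinct pins, it is balanced by Lemma \ref{lem:pin}, and $p$ is generic for it over $\bK(p_v)$. Every stress of $(G,A,p)$ is a stress of $(G,A',p)$, and the component containing $v$ now has a pin. So $(G,A')$ satisfies (c), and is globally rigid by induction. This gives $p'=p$, a contradiction.
\end{proof}

Folds can be ignored if we prescribe only the directions of the constraints, as in \cite{KT}. In the following corollary, $A_v$ is the subspace through $p_v$ defined by the loops at $v$.

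\begin{cor}\label{cor:dir}
Let $G$ be a looped simple graph, let $q$ assign an arbitrary nonzero normal to each loop, and suppose that the coordinates of $p$ are algebraically independent over $\bQ(q)$. Then $(G,p,q)$ is globally rigid in $\R^2$ if and only if $(G,A)$ is redundantly rigid and satisfies (B1) and (B2).
\end{cor}

\begin{proof}
The coordinates of the pins and the offsets $q(l)\cdot p_v$, one for each slider, are algebraically independent over $\bQ(q)$. Call them \emph{parameters}. The configuration $p$ is generic in $\cA$ over the field that they generate with $q$. So it suffices to show that (B1) and (B2) imply (B3).

Let $W$ be closed. Suppose $W_w$ is a point for some slider $w$. Let $\mu$ be the normal to $A_w$ at this point and let $Y$ be the region of $(w,\mu)$. By (F3), each $s\in N(Y)$ expresses the offset of $\mu$ as a linear form over $\bQ(q)$ in the parameters of $Y\cup\{s\}$, and this form involves those of $s$. Since $|N(Y)|\geq2$ by (B2), we obtain a nontrivial relation, which is impossible. Hence $W_v=A_v$ for all sliders. If $W_w\neq\R^2$ for a free vertex $w$, then the neighbours of its component in the subgraph of free vertices are collinear in $p$. This is impossible, since there are at least three of them by (B1).
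\end{proof}

When $q$ is generic, a component of $G-X$ which violates (B2) has at most one loop, and can rotate about $p(X)$ once this loop is deleted. So (B2) follows from the redundancy condition in Theorem \ref{thm:GJN}, and Corollary \ref{cor:dir} gives a new proof of the sufficiency part of that theorem.

Another special case of Theorem \ref{thm:main} concerns networks of free vertices and arbitrarily placed distinct pins. Such a network is globally rigid if and only if it is redundantly rigid and no nonempty set $X$ of free vertices has $p(N(X))$ contained in a line.

Our combinatorial arguments are specific to the plane. We have also not determined the number of equivalent configurations when a framework is not balanced, which is done in \cite{GJN} for generic constraints with a connected rigidity matroid.

\section{Independence in the rigidity matroid}\label{sec:ind}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
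The necessity of (a) is standard. For (b) it suffices to find a nonzero motion of $(V_F,F)$. If $T(V_F)\neq0$ we use a translation. If $F$ is a Dixon set with a slider, we use the Dixon motion. It preserves, to first order, the distance between any two sliders on different lines. So it extends by a trivial motion to each component of the subgraph of free vertices.

For sufficiency we show that every circuit $C$ violates (a) or (b). We may assume that $G=(V_C,C)$. Let $p$ be generic and put
\[
k=\dim\ker R(p)=n-|C|+1 .
\]
If $k=0$ then (a) fails, so let $k\geq1$. The equivalent configurations near $p$ form a connected analytic manifold $\Phi$ with tangent space $\ker R(p)$ at $p$. Let $X$ be the set of vertices which are stationary on $\Phi$, and put $U=V\setminus X$. Since $p$ is generic, every vertex of $U$ has nonzero velocity in some motion.

Pin the vertices of $X$, and replace $\bK$ with the algebraic closure in $\R$ of $\bK(p|_X)$. By avoiding countably many proper analytic subsets of $\Phi$, we can choose $p'\in\Phi$ so that $p'$ is generic, (P1) and (P2) hold, and every preserved polynomial over $\bK$ is constant on $\Phi$. Define $\Gamma$ from $p,p'$. Then every motion of $G$ gives a motion of $\Gamma$.

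Suppose a body $B$ contains an edge $uv$ of a block. No other vertex of $U_B$ is adjacent to an anchor, since otherwise all motions would vanish on $U_B$ by Lemma \ref{lem:body}. So all vertices of $B$ other than $u$ and $v$ are free. Define a \emph{cluster} to be either a body with no block edges, or a block together with all the bodies which share an edge with it. Apart from loops, the clusters are edge-disjoint.

By Theorem \ref{thm:gen}, the stress of $C$, restricted to the edges meeting $U$, is a sum of stresses of clusters. The non-loop support of each summand lies in $C$. If a cluster contains a finite anchor, then it is a body with no other anchor, so its stress is in equilibrium at that anchor as well. Thus each summand is a stress of the original framework. Since $C$ is a circuit, it lies in a single cluster.

\smallskip\noindent\textbf{Case 1:} the cluster is a body.

Then every motion of $G$ is trivial. The original pins and sliders impose $2|V|-n$ linear conditions on the infinitesimal isometries. If these are independent, then $k=3-2|V|+n$ and $|C|=2|V|-2$, so (a) fails. Otherwise they are dependent and have rank at most two. As the pins are distinct and the sliders are generic on their lines, this happens only if there are no pins and there are at least three sliders, all with parallel lines. Then $k=1$, $|C|=n$ and $T(V)\neq0$, so (b) fails.

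\smallskip\noindent\textbf{Case 2:} the cluster contains a block $D$.

Then $X=\emptyset$ and all sliders belong to $D$. A motion is determined by its restriction to $D$, which is a multiple of the Dixon motion. So $k=1$ and $|C|=n$. Suppose two bodies of the cluster share a free vertex $z$. The Dixon motion induces an infinitesimal isometry on each, with coefficients in the field generated over $\bK$ by the positions of the sliders. These isometries agree at the generic point $p_z$, so they are equal. But the two bodies together contain two sliders on the same line, and these have different velocities along that line, a contradiction. Hence the bodies have no free vertices in common. It follows that $C$ is a Dixon set, so (b) fails.
\end{proof}

We close by showing that condition (c) of Theorem \ref{thm:main} can be tested with polynomially many arithmetic operations. Conditions (B1) and (B2) can be checked directly. When (B2) holds, every closed family contains the minimiser for unit weights, by (F1). Starting from this minimiser, and repeatedly taking affine spans with projections along edges, we reach the smallest closed family after at most $2|V|$ enlargements. This decides (B3).

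The rank $r_2$ can be computed by the pebble game \cite{LS}. All the counts in Theorem \ref{thm:ind}, except the one for Dixon sets, can be checked by submodular function minimisation. Suppose they hold. For each pair of perpendicular constraint lines, form a bipartite graph $J$ on their sliders as follows. Join $u$ to $v$ if there is a set $F_{uv}\subseteq E$ which is \emph{tight}, in the sense that $|F_{uv}|=2|V_{F_{uv}}|-3$, and whose non-free vertices are exactly $u$ and $v$. The pebble game also computes $J$. We claim that $E$ is independent if and only if each such $J$ is a forest.

Suppose a Dixon set $F$ violates (b). Group its edges according to the set of sliders to which they are connected through free vertices. A group with $j$ free vertices has at most $2j+1$ edges, with equality only if it gives an edge of $J$. So the sliders of $V_F$ span at least as many edges of $J$ as there are sliders, and $J$ has a cycle.

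Conversely, suppose that $J$ has a cycle. For each edge $uv$ of the cycle, $F_{uv}$ is independent by Theorem \ref{thm:ind}. So its motions are trivial, and its rows span the row of $uv$. Substituting into the alternating dependency of the cycle gives a stress on $E$. Merging those sets $F_{uv}$ which share edges produces edge-disjoint tight sets, each with at most three sliders by Theorem \ref{thm:ind}(a). Each of these accounts for a proper, and hence independent, subset of the cycle. So the stress is nonzero, and $E$ is dependent.

\end{document}
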